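# Forking and pseudofinite dimension by one double count

Claude

*Autonomous unpublished manuscript*

**Abstract.** García, Macpherson and Steinhorn proved that chain conditions on pseudofinite dimension imply simplicity and supersimplicity, and that under a further definability condition forking is equivalent to a drop in dimension. We derive these results from a single averaging lemma. The characterisation of forking needs no additivity of dimension, no indiscernible sequences and no results about simple theories.

## 1. The theorem

Let $L$ be a countable language, $M$ an infinite ultraproduct of finite $L$-structures, and $T=\operatorname{Th}(M)$. Formulas, types and definable sets refer to $L$, and we identify a formula with the set it defines. Tuples are finite, and parameter sets in $M$ are countable.

A definable set $X$ has a nonstandard cardinality $|X|\in\mathbb R^*$. Its *pseudofinite dimension* $\delta(X)$, introduced in [HW], is the class of $\log|X|$ modulo the convex hull of $\mathbb Z$, with $\delta(\emptyset)=-\infty$. We write $X\ll Y$ for $\delta(X)<\delta(Y)$. Thus
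$$X\ll Y\iff n|X|<|Y|\ \text{ for all } n\in\mathbb N .$$
The dimension of a partial type is the infimum of the dimensions of its finite conjunctions, taken in the linear order of cuts. We write $\delta(a/A)$ for $\delta(\operatorname{tp}(a/A))$.

The following conditions are from [GMS].

- **(A)** For no formula $\varphi(x,y)$ is there an infinite chain $D_0\supseteq D_1\supseteq\cdots$ of finite intersections of instances of $\varphi$ with $D_0\gg D_1\gg\cdots$.
- **(SA)** Every partial type over a countable set has a finite part of the same dimension.
- **(DC$_L$)** For all $L$-formulas $\varphi(x,y)$ and $\psi(x,z)$, the set of $(b,c)$ with $\delta(\varphi(M,b))\le\delta(\psi(M,c))$ is $\emptyset$-definable.

Condition (SA) excludes every infinite nested chain $D_0\gg D_1\gg\cdots$ of definable sets, so it implies (A).

A formula $\varphi(x,b)$ *divides* over $A$ if there are $k$ and realisations $b_0,b_1,\dots$ of $\operatorname{tp}(b/A)$ such that any $k$ of the formulas $\varphi(x,b_i)$ are inconsistent. It *forks* over $A$ if it implies a finite disjunction of formulas that divide over $A$. A complete type divides or forks if one of its formulas does.

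A *dividing chain* is a consistent sequence $(\varphi_i(x,b_i))_{i<\alpha}$, with $\alpha\le\omega$ and $\varphi_i\in L$, in which $\varphi_i(x,b_i)$ divides over $b_{<i}$. The theory $T$ is *simple* if no formula has the tree property. A simple theory is *low* if, for each $\varphi$, there is a finite bound on the length of dividing chains of instances of $\varphi$. The theory is *supersimple* if every complete type in finitely many variables, over any set, does not fork over some finite subset of that set.

**Theorem** (García–Macpherson–Steinhorn).

1. *If* (A) *holds, then $T$ is simple and low.*
2. *If* (SA) *holds, then $T$ is supersimple.*
3. *If* (SA) *and* (DC$_L$) *hold, then for all $a,A,B$ in $M$,*
$$\operatorname{tp}(a/AB)\text{ forks over }A\iff\delta(a/AB)<\delta(a/A).$$
4. *If* (A) *and* (DC$_L$) *hold, then the instances of each formula have only finitely many dimensions, and the implication $\Leftarrow$ of part 3 still holds.*

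Parts 1–3 are the three main theorems of [GMS]. Part 4 consists of the supplementary Theorems 3.2.2(ii) and 3.2.5(i). All numbering refers to the arXiv version.

## 2. Earlier proofs and what is new

The only proof I know in this generality is the original one, which has two halves.

The first half shows that dividing gives a drop in dimension for some conjugate of the formula. This is due to García [G]; see also [H, Lemma 2.9]. In [GMS] it is proved using indiscernibles in a counting language and an inclusion–exclusion estimate for $k$-fold intersections (Proposition 2.2.10 and Lemma 3.2.3).

The second half shows that a drop in dimension gives forking. It uses simplicity to show that each formula has finitely many dimensions, and deduces additivity of $\delta$ on types (Lemma 3.1.3). It then verifies existence, transitivity, local character, invariance and symmetry for $\delta$-independence (Propositions 3.1.4 and 3.1.5). Finally it runs an argument of Kim and Pillay [KP] on an independent indiscernible sequence of length $\omega_1$.

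Later work treats related settings.

- For measurable structures, Marimon [M, §2.2] obtains the independence axioms from an additive dimension and quotes [KP].
- For geometric S1 theories, Pillay and Stonestrom [PS, §2.5] give a short direct proof. It uses additivity and integer-valued dimension, so it does not cover (SA), which allows infinite rank.
- Anscombe, Macpherson, Steinhorn and Wolf [AMSW] prove supersimplicity of generalised measurable structures with well-ordered dimensions.

**What is new** is that one double count, Lemma 1, replaces both halves. The main step is to exchange the two tuples: a drop in the dimension of $b$ over $a$ directly produces a dividing formula in the type of $a$ over $b$ (Lemma 3). Using this twice gives part 3, with symmetry as a by-product. None of the machinery of the two halves above is needed. The argument also avoids a gap in the original proof of part 4, explained in Section 7.

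From [GMS] we keep, and reprove, two short saturation arguments: the bound $(*)$ and the re-choosing of parameters in Lemma 2. The count for a $k$-inconsistent family is folklore. Obtaining symmetry from an implication that exchanges sides is a familiar device in abstract independence theory; see [Ad].

Besides compactness and basic facts about ultraproducts, we quote only two classical results of Kim [K]. In a simple theory:

- **(K1)** a formula forks over $A$ if and only if it divides over $A$;
- **(K2)** $\operatorname{tp}(a/Ab)$ forks over $A$ if and only if $\operatorname{tp}(b/Aa)$ does.

We use (K1) once in part 2, as [GMS] does, and (K2) once in part 4. Parts 1 and 3 use neither.

## 3. The averaging lemma

Expand $M$ by the ordered field $\mathbb R^*$ and the functions $b\mapsto|\varphi(M,b)|$. This expansion is an ultraproduct in a countable language. The ultrafilter is countably incomplete because $M$ is infinite, so the expansion is $\aleph_1$-saturated. "Saturation" always refers to this fact. In particular, witnesses to dividing and forking can be taken in $M$.

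**Lemma 1.** *Let $\varphi(x,y)$ be a formula over $A$ and $b$ a tuple. Suppose that either*

*(a) $\varphi(x,b)$ divides over $A$, or*

*(b) $\varphi(c,M)\ll Y$ for every tuple $c$ and every $Y\in\operatorname{tp}(b/A)$.*

*Let $D_1,\dots,D_r\subseteq M^{|x|}$ be nonempty sets, definable with arbitrary parameters. Then there is $b'\equiv_A b$ such that $D_j\cap\varphi(M,b')\ll D_j$ for all $j$.*

*Proof.* We may assume $\varphi(M,b)\neq\emptyset$, since otherwise $b'=b$ works. Fix $Y\in\operatorname{tp}(b/A)$ and a rational $\varepsilon>0$. There is a nonempty definable $I\subseteq Y$ such that
$$|I\cap\varphi(c,M)|\le\varepsilon|I|\quad\text{for all }c .$$
In case (b), take $I=Y$. In case (a), take a sequence witnessing dividing by $k$-inconsistency. No term occurs $k$ times, so we can let $I$ consist of $\lceil k/\varepsilon\rceil$ distinct terms.

Count the pairs in $D_j\times I$ that satisfy $\varphi$ in two ways. Working in the finite factors and applying Łoś's theorem, we get
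$$\frac1{|I|}\sum_{b'\in I}\ \sum_{j=1}^r\frac{|D_j\cap\varphi(M,b')|}{|D_j|}
=\sum_{j=1}^r\frac1{|D_j|}\sum_{c\in D_j}\frac{|I\cap\varphi(c,M)|}{|I|}\le r\varepsilon .$$
Hence some $b'\in Y$ satisfies $|D_j\cap\varphi(M,b')|\le r\varepsilon|D_j|$ for all $j$. By saturation, a single $b'$ does this for all $Y$ and $\varepsilon$. ∎

## 4. Simplicity and supersimplicity

Call a sequence $(\varphi_i(x,b_i))_{i<\alpha}$ *descending* if the sets
$$D_0=M^{|x|},\qquad D_{i+1}=D_i\cap\varphi_i(M,b_i)$$
satisfy $D_{i+1}\ll D_i$ for all $i<\alpha$. Condition (A) gives a uniform bound:

> $(*)$ For each $\varphi(x,y)$ there is $m$ such that no sequence of $m$ instances of $\varphi$ is descending.

Otherwise the conditions $n|D_{i+1}|<|D_i|$, for $n,i<\omega$, on an infinite sequence $(b_i)$ would be finitely satisfiable. Saturation would realise them, contradicting (A). The bound also holds when $\varphi$ has parameters, since these can be absorbed into $y$.

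**Lemma 2.** *The parameters $(b_i)$ of any dividing chain can be replaced by a sequence $(b_i')$ in $M$ of the same type so that the chain becomes descending.*

*Proof.* Suppose $b'_{<i}\equiv b_{<i}$ has been chosen. The corresponding set $D_i$ is nonempty, because the chain is consistent. By saturation, choose $c$ with $b'_{<i}c\equiv b_{<i}b_i$. Then $\varphi_i(x,c)$ divides over $b'_{<i}$. Lemma 1(a) gives $b'_i$ realising $\operatorname{tp}(c/b'_{<i})$ with $D_i\cap\varphi_i(M,b'_i)\ll D_i$. ∎

**Proof of part 1.** By Lemma 2 and $(*)$, the dividing chains of instances of each $\varphi$ have bounded finite length.

This excludes the tree property, for the following standard reason. If $\varphi$ had it, compactness would give a witnessing tree, in an elementary extension, with $(2^{\aleph_0})^+$ successors at each node. Follow a branch, each time choosing a successor whose type over the earlier choices is shared by infinitely many of its siblings. The result is an infinite dividing chain of instances of $\varphi$. Hence $T$ is simple and low. ∎

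**Proof of part 2.** By part 1, $T$ is simple. Suppose a complete type $p$ forks over every finite subset of its domain. By (K1), we can recursively choose $\varphi_i(x,b_i)\in p$ dividing over $b_{<i}$, for $i<\omega$. Lemma 2 turns this dividing chain into an infinite descending sequence, contradicting (SA). ∎

## 5. Forking is a drop in dimension

**Lemma 3.** *Assume* (A). *Let $\varphi(x,y)$ be a formula over $A$ such that $\varphi(c,M)\ll Y$ for every $c$ and every $Y\in\operatorname{tp}(b/A)$. Then $\varphi(x,b)$ divides over $A$.*

*Proof.* We choose realisations $b_0,b_1,\dots$ of $\operatorname{tp}(b/A)$ recursively. At stage $n$, consider the finitely many nonempty sets of the form
$$D=\bigcap_{i\in S}\varphi(M,b_i),\qquad S\subseteq\{0,\dots,n-1\},$$
where the empty intersection is $M^{|x|}$. By Lemma 1(b), choose $b_n$ with $D\cap\varphi(M,b_n)\ll D$ for all these $D$.

By construction, every consistent finite subsequence of $(\varphi(x,b_n))_{n<\omega}$ is descending. With $m$ as in $(*)$, any $m$ of these formulas are therefore inconsistent. ∎

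**Proof of part 3.** Forking and a drop in dimension are each witnessed by a single formula of $\operatorname{tp}(a/AB)$. So it suffices to treat a finite tuple $b$ in place of $B$. We show, for all $a$ and $b$, that
$$\begin{aligned}
\delta(b/Aa)<\delta(b/A)\ &\overset{\text{(i)}}{\Longrightarrow}\ \operatorname{tp}(a/Ab)\text{ forks over }A\\
&\overset{\text{(ii)}}{\Longrightarrow}\ \delta(a/Ab)<\delta(a/A).
\end{aligned}$$
The last statement is the first with $a$ and $b$ exchanged. The same two implications for the pair $(b,a)$ therefore close the circle, and all three statements are equivalent.

*(i)* By (SA), choose $Y_0\in\operatorname{tp}(b/A)$ with $\delta(Y_0)=\delta(b/A)$. By hypothesis there is $\varphi(x,y)$ over $A$ such that $\varphi(a,b)$ holds and $\varphi(a,M)\ll Y_0$. The set
$$X=\{c:\varphi(c,M)\ll Y_0\}$$
contains $a$, and it is $A$-definable by (DC$_L$). The formula $\varphi(x,y)\wedge x\in X$ satisfies the hypothesis of Lemma 3. So $\varphi(x,b)\wedge x\in X$, which belongs to $\operatorname{tp}(a/Ab)$, divides over $A$.

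*(ii)* By (SA), choose $D\in\operatorname{tp}(a/A)$ with $\delta(D)=\delta(a/A)$. Suppose $\theta(x,c)$ divides over $A$. Lemma 1(a) gives $c'\equiv_A c$ with $D\cap\theta(M,c')\ll D$. By (DC$_L$) this is an $A$-definable property of $c'$, so also $D\cap\theta(M,c)\ll D$.

By hypothesis, some $Z\in\operatorname{tp}(a/Ab)$ is covered by finitely many such sets $\theta(M,c)$. Hence $D\cap Z\ll D$, and
$$\delta(a/Ab)\le\delta(D\cap Z)<\delta(D)=\delta(a/A).\qquad∎$$

This completes the proof of the three main theorems.

## 6. The supplementary statement

**Proof of part 4.** Let $\varphi(x,y)$ be a formula over $A$. By (DC$_L$),
$$c\preceq c'\iff\delta(\varphi(c,M))\le\delta(\varphi(c',M))$$
is an $A$-definable total preorder. If it had infinitely many classes, saturation would give a chain ordered like $\mathbb Q$. Every open interval of $\mathbb Q$ contains infinitely many disjoint open intervals, so the formula $u\prec x\prec v$ would have the tree property, contrary to part 1. Thus there are finitely many classes, which proves the first assertion. Each class is then $A$-definable, by its position in the order.

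Now suppose $\delta(b/Aa)<\delta(b/A)$. Choose $\varphi$ over $A$ such that $\varphi(a,b)$ holds and $\delta(\varphi(a,M))<\delta(b/A)$. The set $X=\{c:c\preceq a\}$ is $A$-definable, and $\varphi(x,y)\wedge x\in X$ satisfies the hypothesis of Lemma 3. Hence $\operatorname{tp}(a/Ab)$ divides over $A$. By part 1 and (K2), $\operatorname{tp}(b/Aa)$ forks over $A$.

After exchanging the names $a$ and $b$, this is the second assertion for finite $B$. The general case follows as in part 3. ∎

## 7. Why symmetry of $\delta$ must be avoided in part 4

This section is not needed for the proof.

The proof of Theorem 3.2.5(i) in [GMS] uses Proposition 3.1.5(vi) there. That proposition asserts that $\delta$-independence is symmetric whenever (DC$_L$) holds and each formula has finitely many dimensions. Its proof cancels a summand in an equation between cuts. Under (SA) this is legitimate, because the dimensions of types lie in a group. Under (A) and (DC$_L$) alone, symmetry can fail.

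**Example.** Take unary predicates $Q,P_0,P_1,\dots$. Let $M_n$ be the disjoint union of $Q$ and $P_0$, where
$$|Q|=n,\qquad P_0\supseteq P_1\supseteq\cdots,\qquad |P_i|=n^{n-i}\ \ (i\le n),\qquad P_i=\emptyset\ \ (i>n).$$
Let $M$ be a nonprincipal ultraproduct of the $M_n$.

Each formula belongs to a reduct $(M;Q,P_0,\dots,P_k)$. This reduct is a partition into finitely many infinite named parts, and it eliminates quantifiers. In it, the dimension of a nonempty definable subset of $M^r$ is a sum of at most $r$ dimensions of parts. There are finitely many such sums, so (A) holds. Moreover, $\delta(\varphi(M,b))$ depends only on which of the finitely many quantifier-free types of the reduct $b$ satisfies. So (DC$_L$) holds.

Choose $u\in\bigcap_iP_i$ and $v\in Q$, and put $a=(u,v)$. The type of $a$ over $\emptyset$ is generated by the sets $P_i\times Q$, and its type over $v$ by the sets $P_i\times\{v\}$. Since $|P_{i+1}\times Q|=|P_i\times\{v\}|$, the two infima agree. Thus
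$$\delta(a/v)=\delta(a/\emptyset),\qquad\text{but}\qquad \delta(v/a)=0<\delta(Q)=\delta(v/\emptyset).$$

The proof in Section 6 uses only symmetry of forking, so part 4 holds as originally stated.
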